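# A GLOBAL ANOMALY IN ORIENTIFOLDS OF THE SOLITONIC FIVEBRANE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive consistency conditions for orientifolds of the NS fivebrane from the exact conformal field theory of its throat, without extrapolating to the flat region. Although all tadpoles are massive, the parity-odd annulus and Möbius amplitudes generate seven dimensional Chern–Simons terms. We compute their levels exactly for every $k$, every ADE modular invariant and every crosscap preserving the current algebra. The levels are in general fractional, and gauge invariance imposes congruences on the numbers of D-branes, which we list. The congruences also hold with antibranes and displaced branes. In particular, the six-plane orientifold of an odd number $N\geq3$ of fivebranes cannot exist without D-branes.

## 1 Introduction

Near $N$ coincident NS fivebranes space develops an infinite throat: a three-sphere times a line along which the dilaton varies linearly. Strings in this region are described by a solvable conformal field theory [1]. D-branes and orientifold planes that meet the fivebranes run along the throat, and can therefore be treated exactly in $\alpha'$.

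In flat compactifications the numbers of D-branes are fixed by the cancellation of divergent tadpoles. Förste, Ghoshal and Panda [2] found that nothing diverges in the throat, because the linear dilaton makes every closed string massive. Assuming that the amplitudes can be continued to the asymptotically flat region, they proposed the gauge group $SO(8)\times SO(8)$ at level $k=1$. Bianchi and Stanev [3] constructed the models at all levels, using the open descendants of the $SU(2)$ WZW model [4]. They did not adopt the extrapolation, and concluded that the Chan–Paton multiplicities are undetermined. The geometry of the crosscaps was clarified in Refs. [5,6]. To our knowledge no condition on the multiplicities has since been derived from the throat theory.

There are reasons to expect one. When the fivebranes are separated in flat space, charge conservation and six dimensional anomalies restrict the branes suspended between them [7], as they do for branes at orbifold singularities [8]. The type of an orientifold six-plane is correlated with the Romans mass [9]. Moreover, D-brane charge on the three-sphere is defined modulo $N$ [10].

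In this paper we find the missing conditions. They come from a finite amplitude. The branes filling the throat are labelled by the nodes $a$ of an ADE diagram with Cartan matrix $C$. We show that their gauge fields acquire Chern–Simons terms with levels

$$\kappa=C^{-1}\,(n-16\sigma-8\tau).\tag{1}$$

Here $n_a$ is the number of branes of type $a$, and $\sigma_a,\tau_a\in\{0,\pm1\}$ are the first two Möbius coefficients. Gauge invariance requires every $\kappa_a$ to be an integer, and an even integer if the gauge group is orthogonal. The argument uses only the weakly coupled part of the throat. For supersymmetric configurations it agrees with the field theory constraints just mentioned, which provides a check. It also applies to non-supersymmetric configurations.

Several ingredients are borrowed. The quantization of Chern–Simons levels and their generation by massive fermions are classic results [11], and such terms have been summed over towers of states in Ref. [12]. The use of probe branes to detect discrete conditions is due to Uranga [13]. The Dirac operators we need, and their relation to twisted K-theory, appear in Refs. [14]. A closed string invariant built from the same theta functions was studied in Ref. [15].

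## 2 Branes and Crosscaps in the Throat

The throat theory is ${\bf R}^{5,1}\times{\bf R}_\phi\times SU(2)_k$ together with free fermions, and $N=k+2$. We take $k\ge1$ and label an $SU(2)$ primary by its dimension $\ell=1,\dots,N-1$.

The modular invariants correspond to the ADE diagrams $\Delta$ with Coxeter number $N$. Ordinary fivebranes have $\Delta=A_{N-1}$. Let $A=2-C$ be the adjacency matrix of $\Delta$. It has real orthonormal eigenvectors $v^m$ with eigenvalues $2\cos\theta_m$, where $\theta_m=\pi m/N$ and $m$ runs over the exponents of $\Delta$, counted with multiplicity. In particular $0<\theta_m<\pi$.

We consider branes that fill ${\bf R}^{5,1}\times{\bf R}_\phi$ and preserve the current algebra. They are labelled by the nodes of $\Delta$, and the primary $\ell$ occurs between branes $a$ and $b$ with multiplicity [4,16]

$$({\cal A}_\ell)_{ab}=\sum_m v^m_a v^m_b\,\frac{\sin\ell\theta_m}{\sin\theta_m}.\tag{2}$$

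Thus ${\cal A}_1=1$ and ${\cal A}_2=A$.

Let $\Omega$ denote the orientifold projection, including its action on spacetime. It acts on $\Delta$ by an involution $a\to\bar a$. The Chan–Paton bundles $E_a$ have ranks $n_a$ and obey $E_{\bar a}=\bar E_a$.

The $SU(2)$ factor of the Möbius amplitude for brane $a$ is $\sum_\ell({\cal M}_\ell)_a\hat\chi_\ell$. Here $\hat\chi_\ell$ counts the states of the module $\ell$ with the sign $(-1)^{\rm level}$. The integer $({\cal M}_\ell)_a$ is the trace of $\Omega$ on the multiplicity space of the $(a,\bar a)$ strings. In the closed channel this amplitude is the overlap of a boundary state with the crosscap. The two channels are related by the matrix $P_{m\ell}$, which equals $(2/\sqrt N)\sin(\ell\theta_m/2)$ when $\ell+m+N$ is even and vanishes otherwise [3,4,5]. Hence

$$({\cal M}_\ell)_a=\sum_{m:\ \ell+m+N\ {\rm even}}c_m\,v^m_a\,\sin\frac{\ell\theta_m}{2},\tag{3}$$

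where the $c_m$ are the crosscap coefficients up to normalization. We will not need their values.

The first two Möbius coefficients,

$$\sigma={\cal M}_1,\qquad \tau={\cal M}_2,$$

have a simple meaning. If $\bar a=a$, then $\sigma_a=+1$ for gauge group $O(n_a)$, and $\sigma_a=-1$ for $USp(n_a)$ with $n_a$ even. If $\bar a\ne a$, then $\sigma_a=0$ and the pair carries $U(n_a)$. The coefficient $\tau_a$ is $\pm1$ if $a$ and $\bar a$ are adjacent, and zero otherwise. Adjacent images occur only for the two middle nodes of $A_{N-1}$ with $N$ odd, and these have the same sign.

Adjacent fixed nodes have opposite $\sigma$. Indeed, the projection leaves one real copy of the $\ell=2$ vector bosons between them, in the representation $({\bf n}_a,{\bf n}_b,{\bf 2})$. The doublet is pseudoreal, so exactly one of the two gauge groups is symplectic. The fixed nodes of an involution of a tree form a connected set. Therefore the involution and one overall sign determine both $\sigma$ and $\tau$.

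For $A_{N-1}$ there are two cases [5,6].

* The reflection $g\to g^{-1}$ gives six-planes at the poles of the sphere. Here $\bar a=a$ and $\sigma_a=\epsilon(-1)^{a-1}$ with $\epsilon=\pm1$.
* The reflection $g\to-g^{-1}$ gives an eight-plane at the equator, with $\bar a=N-a$.

Ref. [5] argues, by considering single branes, that only alternate nodes can occur with six-planes. We allow all nodes, the symplectic ones in pairs, as in Refs. [3,4].

## 3 Fermion Spectrum of the Orientifold

The open string fermions are seven dimensional spinors. Their masses are given by the Ramond supercharge $G_0$ of the three-sphere theory. For each primary $\ell$ this operator acts on ${\cal H}_\ell=V_\ell\otimes{\cal F}$. Here $V_\ell$ is the affine module, and ${\cal F}$ is the Fock space of the three fermions $\psi^i$, built on the two dimensional representation of their zero modes.

Put $D=2\sqrt N\,G_0$ and $\Gamma=\sqrt2\,\psi^3_0$. Let $J$ be twice the third component of the total spin, including that of the fermions. The super current algebra gives

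$$D^2=\ell^2+4N\cdot({\rm level}),\qquad \Gamma^2=1,\qquad \{D,\Gamma\}=2J,\tag{4}$$

and $J$ commutes with $D$ and $\Gamma$. An eigenstate of $D$ has mass $D/(2\sqrt{N\alpha'})$. In odd dimensions the sign of this mass is physical, and the spectrum of $D$ is not symmetric.

To measure the asymmetry, write $D=\Gamma J+D'$. By Eq. (4), $D'$ anticommutes with $\Gamma$, while $D^2$ and $J$ commute with $\Gamma$. Conjugating by $\Gamma$ shows that the trace of $D'$ times any function of $D^2$ and $J$ vanishes. We may therefore replace $D$ by $\Gamma J$ in such traces.

The operator $\Gamma$ is $\pm1$ on the two fermionic ground states and anticommutes with the fermionic oscillators. Consequently ${\cal F}$ contributes to ${\rm Tr}\,\Gamma z^Jq^{\rm level}$ the factor

$$(z-z^{-1})\prod_{p\ge1}(1-q^p)(1-q^pz^2)(1-q^pz^{-2}).$$

This is the denominator of the Weyl–Kac formula for the character of $V_\ell$. Only the numerator survives:

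$${\rm Tr}_{{\cal H}_\ell}\,\Gamma\,z^Je^{-sD^2}=\sum_{n\in\ell+2N{\bf Z}}(z^n-z^{-n})\,e^{-sn^2}.\tag{5}$$

Applying $z\partial_z$ and setting $z=e^y$ gives

$${\rm Tr}_{{\cal H}_\ell}\,D\,e^{yJ-sD^2}=2\sum_{n\in\ell+2N{\bf Z}}n\cosh(ny)\,e^{-sn^2}.\tag{6}$$

The projection multiplies a current or fermion mode of level $p$ by $(-1)^p$. It thus commutes with $D$ and $\Gamma$, and acts as $(-1)^{\rm level}$ times its action on the multiplicity spaces. The term $n=\ell+2Nw$ in Eq. (6) comes from level $w(\ell+Nw)$, so it acquires the sign $(-1)^{w(\ell+N)}$.

Now read Eqs. (2) and (3) as definitions of ${\cal A}_n$ and ${\cal M}_n$ for all integers $n$. Both sequences are odd in $n$ and vanish at multiples of $N$. They satisfy

$${\cal A}_{n+2N}={\cal A}_n,\qquad {\cal M}_{n+2N}=(-1)^{n+N}{\cal M}_n.$$

The last sign is exactly the one produced by the projection. Summing Eq. (6) over $\ell$ therefore gives

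$$
\begin{aligned}
{\rm Tr}_{ab}\;D\,e^{yJ-sD^2}&=2\sum_{n\geq1}n\cosh(ny)\,({\cal A}_n)_{ab}\,e^{-sn^2},\\
{\rm Tr}_{a\bar a}\;\Omega\,D\,e^{yJ-sD^2}&=2\sum_{n\geq1}n\cosh(ny)\,({\cal M}_n)_{a}\,e^{-sn^2}.
\end{aligned}\tag{7}
$$

These traces do not include the Chan–Paton indices. On those indices $\Omega$ acts as minus the exchange of the two ends, so that $\sigma_a=+1$ gives an antisymmetric gaugino.

## 4 One Loop Calculation

The parity-odd amplitudes come from the odd spin structure, whose rules are standard (see for instance Ref. [17]). On the annulus and the Möbius strip one inserts a supercurrent and puts one vertex operator in the $-1$ picture.

There are seven spacetime and three internal fermion zero modes. Gauge field vertices contain no internal fermions, so the internal zero modes must come from the supercurrent. Only its internal zero mode, which is proportional to $D$, survives the trace.

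The seven spacetime zero modes require at least four gauge fields. One supplies $\zeta\cdot\psi$ and the other three supply $F_{\mu\nu}\psi^\mu\psi^\nu$. This is the kinematic structure of a Chern–Simons term, and it leaves no fermions to contract. The oscillator determinants of the seven spacetime bosons and fermions cancel, as do those of the ghosts. The linear dilaton has no further effect on a flat worldsheet.

At small external momenta the Koba–Nielsen factor tends to one. The modular measure, the four vertex positions and the loop momentum then give

$$\frac{ds}{s}\cdot s^4\cdot s^{-7/2}=\frac{ds}{\sqrt s}.$$

The remaining integrand is one of the traces (7) at $y=0$.

The normalization is fixed by the open channel. A Dirac fermion of mass $M$ in a bundle $E$ induces a Chern–Simons term with eight-form $\frac12{\rm sign}(M)\,{\rm ch}_4(E)$ [11], and

$${\rm sign}(M)=\frac1{\sqrt\pi}\int_0^\infty\frac{ds}{\sqrt s}\,Me^{-sM^2}.$$

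The Majorana condition and the projector $(1+\Omega)/2$ each supply a factor $\frac12$. Up to an overall choice of orientation, the effective action thus contains $2\pi\int I_7$ with

$$dI_7=I_8=\frac14\sum_{a,b}G_{ab}\,[{\rm ch}E_a\,{\rm ch}\bar E_b]_8-\frac14\sum_a\mu_a\,[{\rm tr}\,e^{2F_a}]_8 .\tag{8}$$

Here ${\rm ch}E_a={\rm tr}\,e^{F_a}$, and

$$(G,\mu)=\frac1{\sqrt\pi}\int_0^\infty\frac{ds}{\sqrt s}\sum_{n\ge1}n\,({\cal A}_n,{\cal M}_n)\,e^{-sn^2}.\tag{9}$$

To evaluate this we pass to the closed channel. For $0<\theta<2\pi$, put $x_w=\theta+2\pi w$. Poisson resummation gives

$$\sum_{n\ge1}n\sin(n\theta)\,e^{-sn^2}=\frac{\sqrt\pi}{4s^{3/2}}\sum_{w\in{\bf Z}}x_w\,e^{-x_w^2/4s}.\tag{10}$$

The two sides show exponential decay at large and at small $s$ respectively. The decay at small $s$ is the closed string mass gap found in Ref. [2]. It means that Eq. (9) needs no regulator, and it justifies taking the momenta to zero inside the integral.

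Integrating Eq. (10) with the measure of Eq. (9) up to $s=T$ gives $\sum_we^{-x_w^2/4T}/x_w$. Pairing $w$ with $-w$ and letting $T\to\infty$, we obtain

$$\frac1{\sqrt\pi}\int_0^\infty\frac{ds}{\sqrt s}\sum_{n\ge1}n\sin(n\theta)\,e^{-sn^2}=\frac12\cot\frac\theta2 .\tag{11}$$

For the annulus, Eqs. (2) and (11) give

$$G=\sum_m\frac{v^m(v^m)^T}{2-2\cos\theta_m}=C^{-1}.\tag{12}$$

For the Möbius strip put $\beta=\theta_m/2$. According to Eq. (3), a given $m$ contributes either only to odd $n$ or only to even $n$. Its dependence on $n$ is then $\frac12[\sin n\beta\mp\sin n(\beta+\pi)]$. In the two cases Eq. (11) gives

$$\frac1{2\sin\beta}=\frac{2\sin\beta}{2-2\cos\theta_m},\qquad\quad \frac{\cot\beta}2=\frac{\sin2\beta}{2-2\cos\theta_m}.$$

The numerators are twice the contribution of $m$ to ${\cal M}_1$ and its contribution to ${\cal M}_2$, respectively. Hence, for any crosscap,

$$\mu=C^{-1}(2\sigma+\tau).\tag{13}$$

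Substituting in Eq. (8), and using $[{\rm tr}\,e^{2F}]_8=16\,{\rm ch}_4$, we find

$$I_8=\frac12\sum_a\kappa_a\,{\rm ch}_4(E_a)+(\text{products of lower Chern characters}).\tag{14}$$

The levels are $\kappa=Gn-8\mu$, which is Eq. (1).

Nothing else contributes to these levels. A worldsheet of Euler number $\chi$ is weighted by $e^{-\chi\Phi}$, and the dilaton $\Phi$ is linear in $\phi$. A Chern–Simons term must have a constant coefficient, so only $\chi=0$ can contribute. The annulus and the Möbius strip are the only such surfaces with a boundary. In a flat compactification one could still shift the levels by a constant RR flux. That would require a Ramond ground state with $D=0$, whereas here $D^2\ge1$. Finally, the corrections caused by the massive tadpoles carry powers of $e^\Phi$ and vanish at the weakly coupled end.

As a check, let us include the curvature and a background for the diagonal $SU(2)$, which is the R-symmetry. The contribution of each fermion is multiplied by $\hat A\,e^{yJ}$, where $y^2=-c_2(R)$. We regulate the sum as before. By Eq. (7), this averages Eq. (11) over $\theta\to\theta\pm iy$, with the result

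$$G(y)=(2\cosh y-A)^{-1},\qquad \mu(y)=(2\cosh2y-A)^{-1}(2\sigma\cosh y+\tau).\tag{15}$$

Set the $U(1)$ field strengths to zero and drop terms independent of the $F_a$. Expanding to order $y^2$, with $\hat A=1-p_1/24+\dots$, gives

$$
\begin{aligned}
I_8&=\frac12\sum_a\kappa_a[\hat A\,{\rm ch}E_a]_8+\frac14X^TC^{-1}X,\\
X_a&={\rm ch}_2(E_a)+(\kappa_a+2\sigma_a)\,c_2(R)-\tfrac14(2\sigma_a+\tau_a)\,p_1 .
\end{aligned}\tag{16}
$$

This is the flavour dependent anomaly polynomial, as computed by the rules of Ref. [18], of a six dimensional quiver. Its gauge factors are $USp(\kappa_a)$, $SO(\kappa_a)$ and $SU(\kappa_a)$ for $\sigma_a=+1,-1$ and $0$. The first term comes from the hypermultiplets and the second is the Green–Schwarz term. In particular the dual Coxeter numbers $(\kappa_a+2)/2$, $\kappa_a-2$ and $\kappa_a$ come out correctly. We do not use Eq. (16) below.

## 5 Consistency Conditions

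Consider a gauge transformation supported in a ball of the seven dimensional Euclidean spacetime. The ball can be placed where the string coupling is as small as we like. The transformation defines a bundle on $S^8$, and the effective action changes by $2\pi\int_{S^8}I_8$.

All lower Chern characters vanish on $S^8$. Only the first term of Eq. (14) matters, so a factorized Green–Schwarz term cannot compensate the change. By Bott periodicity, at large enough rank $\int_{S^8}{\rm ch}_4$ takes all integer values for unitary and orthogonal bundles, and all even values for symplectic bundles. A unitary factor appears twice in Eq. (14), through $a$ and $\bar a$. Gauge invariance therefore requires

$$\kappa_a\in2{\bf Z}\quad\text{if }\sigma_a=+1,\qquad\qquad\kappa_a\in{\bf Z}\quad\text{otherwise}.\tag{17}$$

An antibrane has the opposite GSO projection, and its boundary enters the parity-odd amplitude with the opposite sign. Thus $n_a$ in Eq. (1) is the net number of branes. Adding brane–antibrane pairs increases the ranks without changing $\kappa$. As in Ref. [13], a consistent background must allow such pairs. Eq. (17) then has to hold at every node, including empty ones. Conversely, Eq. (17) makes $e^{2\pi i\int I_7}$ invariant under every compactly supported gauge transformation.

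### Displaced branes

The conditions do not depend on where the branes sit on the sphere. Moving a brane by an element of $SU(2)_L$, and its image accordingly, is a marginal boundary deformation by the total current. It generally breaks spacetime supersymmetry. It leaves the state space and $\Omega$ unchanged and replaces $D$ by the family $D_\xi=D+\xi\Gamma$ of Refs. [14]. Here $\xi$ is proportional to the relative rotation angle of the two ends of the string, whose axis we take to be the third direction.

Since $D_\xi=\Gamma(J+\xi)+D'$ and $D_\xi^2=D^2+2\xi J+\xi^2$, Eq. (5) turns the traces (7) at $y=0$ into

$$\sum_{n\in{\bf Z}}f_n\,(n+\xi)\,e^{-s(n+\xi)^2},\qquad f={\cal A}\ \text{ or }\ {\cal M}.$$

The dependence on $\xi$ is a total derivative in $s$, because

$$\partial_\xi\big[s^{-1/2}(n+\xi)e^{-s(n+\xi)^2}\big]=2\,\partial_s\big[s^{1/2}e^{-s(n+\xi)^2}\big].$$

The boundary term at $s=0$ is proportional to the mean of $f_n$, which vanishes since $f_n$ is odd and periodic. The boundary term at infinity vanishes unless a fermion is massless.

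So $G$ and $\mu$ are locally constant, and jump by the integers $\pm f_n$ when a mass changes sign. All levels change by integers. On an orthogonal stack the change is even, because a displaced brane and its image contribute equally. Away from the loci with massless fermions, Eq. (17) is therefore unchanged, with $n_a$ counting all branes of type $a$.

### Explicit form of the conditions

We label the nodes as follows.

* $D_r$ is a chain $1,\dots,r-2$ with two nodes $\pm$ attached to node $r-2$.
* $E_r$ is a chain $1,\dots,r-1$ with node $r$ attached to node $3$.

For the $A$ and $D$ series let $W=\sum a\,n_a$, summed over the chain. Then Eq. (17) is equivalent to the following table. Every combination of involution and signs not listed gives no condition.

| $\Delta$ | involution | signs | condition |
|---|---|---|---|
| $A_{N-1}$, $N$ odd | trivial | $\sigma_1=\epsilon$ | $W\equiv8\epsilon \pmod N$ |
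| $A_{N-1}$, $N$ even | trivial | $\sigma_1=+1$ | $W\equiv0\pmod{2N}$ |
| $A_{N-1}$, $N$ even | trivial | $\sigma_1=-1$ | $W\equiv0\pmod N$ |
| $A_{N-1}$, $N$ even | flip | $\sigma_{N/2}=+1$ | $n_{N/2}$ even, and $\sum\min(a,N-a)\,n_a\equiv0\pmod4$ |
| $D_r$ | trivial | $\sigma_\pm=+1$ | $n_+\equiv n_-\pmod4$, and $2W+rn_++(r-2)n_-\equiv0\pmod8$ |
| $D_r$ | trivial | $\sigma_\pm=-1$ | $W+r(n_++n_-)/2$ even |
| $D_r$ | flip | either | $W+(r-1)n_+$ even; if $\sigma_1=+1$, also $n_1+\dots+n_{r-2}+n_+$ even |
| $E_6$ | trivial | either | $n_1+n_4\equiv n_2+n_5\pmod3$ |
| $E_7$ | trivial | $\sigma_3=-1$ | $n_4\equiv n_6+n_7\pmod4$ |

To derive the table, consider first the crosscap term $8\mu$. For six-planes, let $\delta_a=1$ for odd $a$ and $\delta_a=0$ for even $a$. Applying $C$ verifies that

$$\mu_a=\epsilon\,\delta_a\quad(N\text{ even}),\qquad \mu_a=\epsilon\,(\delta_a-a/N)\quad(N\text{ odd}).\tag{18}$$

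For the eight-plane, $\mu_a=\pm\min(a,N-a)$. For $D_r$, $E_7$ and $E_8$ the matrix $4C^{-1}$ is integral. For $E_6$, a vector $\nu$ has integral $C^{-1}\nu$ exactly when $\nu_1+\nu_4\equiv\nu_2+\nu_5 \pmod 3$, and this holds for $\nu=\sigma$. Thus $8\mu$ has even integer entries in every case but the first row, and can otherwise be dropped.

Next suppose that $\kappa$ is integral. At a symplectic node $n_a$ is even, so the equation $C\kappa=n-16\sigma-8\tau$ says that the levels of its neighbours have an even sum. A symplectic end node therefore has a neighbour of even level. A symplectic node with two neighbours makes their parities equal. We call this the parity rule.

*The $A$ series.* We have $\kappa_{N-1}=W/N-8\mu_{N-1}$. If this is an integer, the linear equations make all levels integers. For six-planes the parity rule makes the orthogonal levels even, unless both end nodes are orthogonal. In that case it reduces the question to $\kappa_{N-1}$. This gives the first three rows.

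For the eight-plane, $W=\frac N2\sum n_a$. Integrality then fails only if $N$ is even and $n_{N/2}$ is odd. The remaining condition concerns an orthogonal middle node, where $(C^{-1}n)_{N/2}=\frac12\sum\min(a,N-a)\,n_a$.

*The $D$ series.* Modulo even integers,

$$\kappa_\pm=\frac W2+\frac{rn_\pm+(r-2)n_\mp}4,\qquad \kappa_1=\sum_{a=1}^{r-2}n_a+\frac{n_++n_-}2 .$$

If $\kappa_\pm$ are integers, so are all levels. For the trivial involution, the parity rule applied from the fork leaves only the conditions on $\kappa_\pm$. For the flip, applied from node $1$, it leaves the integrality of $\kappa_+=\kappa_-$, and the evenness of $\kappa_1$ if that node is orthogonal.

*The $E$ series.* For $E_6$ and $E_8$ the parity rule reaches every orthogonal node; for the flip of $E_6$ one also uses $\kappa_2=\kappa_4$. Only integrality remains. It is automatic except for $E_6$ with trivial involution.

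For $E_7$, integrality means that $n_4+n_6+n_7$ is even. If $\sigma_3=+1$ these three nodes are symplectic, and the parity rule does the rest. If $\sigma_3=-1$ the parity rule leaves the evenness of $\kappa_6$. Modulo 4,

$$2\kappa_6\equiv2n_1+4n_2+6n_3+5n_4+4n_5+3n_6+3n_7\equiv n_4-n_6-n_7,$$

because $n_1$ and $n_3$ are even. This completes the table.

### Consequences

Only the first row excludes $n=0$. The six-planes of an odd number of fivebranes thus carry a torsion charge that must be cancelled by D-branes. None of the other crosscaps has such an obstruction. In the second row $W/N$ plays the role of the Romans mass, and its evenness agrees with the rule of Ref. [9] for six-planes of negative charge.

At $k=1$ the six-plane orientifold has gauge group $O(n_1)\times USp(n_2)$, as found in Ref. [3]. The multiplicities must obey

$$n_1+2n_2\equiv2\pmod3 .$$

The values $n_1=n_2=8$ proposed in Ref. [2] give $\kappa=(8/3,\,40/3)$ and are anomalous. The Klein bottle used there, in which all representations enter with the same sign, is in fact that of the eight-plane [5]. For the eight-plane with $\tau=(1,1)$ the same multiplicities are allowed. They give gauge group $U(8)$ and $\kappa=0$.

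## 6 Summary

We have shown that orientifolds of the fivebrane throat obey consistency conditions, even though none of their tadpoles diverges. The massive open strings generate Chern–Simons terms with levels $\kappa=C^{-1}(n-16\sigma-8\tau)$, exactly in $\alpha'$ and for all ADE modular invariants. Invariance of these terms under large gauge transformations is equivalent to the congruences of Section 5. No assumption about the flat region or the strongly coupled core is needed, and the result holds for displaced branes and antibranes.

The conditions are necessary, and they remove this anomaly completely. We have not examined global anomalies on spacetimes of nontrivial topology, where the torus and the Klein bottle also enter. Nor have we shown that every solution extends through the strongly coupled core. The same mechanism should operate in other linear dilaton backgrounds with an odd number of noncompact dimensions, such as those of wrapped fivebranes.
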